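\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\rk}{\mathrm{rk}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\ex}{\mathsf{e}}

\begin{document}
\title{Eliminating Cuts with $d$ Quantifier Blocks\\ Takes Exactly $d+1$ Exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Exact Number of Exponentials in Cut Elimination}
\institute{}
\maketitle

\begin{abstract}
Cut elimination in first-order logic makes proofs grow by a tower of exponentials,
whose height depends on the quantifier alternations in the cut formulas. The known
upper and lower bounds locate this height only up to an additive constant.

This paper determines the height. For tree-like proofs whose cuts have $d\geq 1$
alternating blocks of quantifiers, it is $d+1$. It drops by one if the output is a
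dag or a Herbrand disjunction, and it rises by one if the input is a dag. We also
show that extracting a Herbrand disjunction from an $\varepsilon$-proof of rank $r$
takes exactly $r+1$ exponentials in the size of the proof.
\end{abstract}

\section{Introduction}
Gentzen's Hauptsatz turns every proof of first-order logic into a proof without
cuts \cite{Gentzen35}. Its price is a tower of exponentials, and Statman
\cite{Statman79} and Orevkov \cite{Orevkov82} showed that no tower of fixed height
suffices. What remains to be understood is how the height depends on the cuts. We
write $2_0(x):=x$ and $2_{i+1}(x):=2^{2_i(x)}$.

\paragraph{Towers and Alternations.}
The textbook argument pays one exponential for each level of connectives in the cut
formulas. Zhang \cite{Zhang91,Zhang94} and Gerhardy \cite{Gerhardy05} showed that
what matters is the number $d$ of alternating quantifier blocks, and the best upper
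bounds have height $d+O(1)$; see Buss \cite{Buss15}. For a long time, the lower
bounds were only proportional to the depth $d$ of the formulas. Buss \cite{Buss12}
raised them to $d-O(1)$.

To our knowledge, the additive constant has not been determined. Each unit of it is
a whole exponential, so for small $d$, which is the case of most actual proofs, it is
as important as $d$ itself.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{l|c|c|c}
 & \textsc{Herbrand disj.} & \textsc{Cut-free dag} & \textsc{Cut-free tree}\\
\hline
\textsc{From a tree} & $d$ & $d$ & $d+1$\\
\textsc{From a dag}  & $d+1$ & $d+1$ & $d+2$
\end{tabular}
\caption{The exact number of exponentials, for cuts with $d\geq1$ quantifier blocks.}
\label{fig:table}
\end{figure}

\paragraph{Results.}
The constant depends on whether sub-proofs can be shared, and Fig.~\ref{fig:table}
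gives its value in all cases. An entry $H$ means that, for fixed $d$ and proofs of
$n$ lines, the worst-case size of the \emph{smallest} output lies between
$2_H(\Omega(n))$ and $2_H(6n^2)$ (Theorem~\ref{thm:main}). The lower bounds thus
apply to every method of cut elimination. The upper bounds hold for arbitrary cut
formulas, while the lower bounds need only prenex ones. It follows that, at every
level, both an extra quantifier block and the sharing of sub-proofs give an
exponential speed-up.

We also treat Hilbert's $\varepsilon$-calculus, for which the analysis of Moser and
Zach \cite{MoserZach06} pays two exponentials per rank. We show that rank $r$ costs
exactly $r+1$ exponentials (Theorem~\ref{thm:eps}). Our bound is in terms of the
size of the proof, whereas theirs depends only on the number of critical formulas.

\paragraph{The Last Exponential.}
The delicate point is the lower bound in the last column. Once the quantified cuts
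are gone, one is left with a huge proof with atomic cuts. Atomic cuts are known to
be expensive in propositional logic \cite{Statman78,Urquhart95}, but the classical
examples have longer and longer clauses. Ours must instead be instances of a fixed
formula, and must be generated by a short first-order proof. Moreover, the usual
coding tools defeat the purpose: an equality axiom for a predicate $p$ yields
$p(t)\to p(t)$, which simulates a cut on $p(t)$. We build a family of clauses of four
literals that meets all these constraints.

\paragraph{Relation to Earlier Work.}
Three lines of work are close to ours.
\begin{enumerate}
\item \emph{Upper bounds.} Buss \cite{Buss15} removes an outer block of quantifiers
with one exponential, reduces general cuts to prenex ones, and removes propositional
cuts cheaply by passing to dags. We use the last construction in
Lemma~\ref{l:atomic}. For prenex cuts our upper bounds are close to what his methods
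give; see also Afshari et al. \cite{AHL20}. Our rank reduction handles Boolean
structure directly and at no extra cost. It treats an existential formula as false
until a witness turns up, an idea from the $\varepsilon$-substitution method
\cite{Ackermann40,Avigad02} and from Coquand's games \cite{Coquand95}.
\item \emph{Lower bounds.} Our short proofs use the Gentzen--Solovay formulas, as do
Pudl\'ak \cite{Pudlak98} and Buss \cite{Buss12}. These formulas already give, in
essence, the lower bound $d$ in the first row. The new lower bounds are the last
column, the second row, and the one for the $\varepsilon$-calculus. Our game is in
the style of Pudl\'ak and Impagliazzo \cite{PI00}, and our clauses are related to
Cook's hard examples for analytic tableaux \cite{Urquhart95}.
\item \emph{Lengths of computations.} Beckmann \cite{Beckmann01} gives exact towers
for reductions of typed $\lambda$-terms, and Aschieri \cite{Aschieri17} gives refined
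ones for interactions of strategies. These results measure given processes, rather
than shortest proofs.
\end{enumerate}

\paragraph{Proofs.}
All proofs are included. We take for granted Herbrand's theorem, the completeness of
the cut-free calculus, and the fact that substituting terms for free variables in a
tree-like proof does not change its length.

\section{Proofs, Ranks, and Herbrand Complexity}
In this section, we fix the calculus and the measures, and we prove three simple
lemmas about them.

\paragraph{Formulas and Ranks.}
Formulas are built from literals by $\wedge,\vee,\forall,\exists$, and are taken up
to renaming of bound variables. Negation is defined by De Morgan's laws, and $A\to B$
stands for $\neg A\vee B$. There is no built-in equality, and there is a constant $0$.

A formula is \emph{prime} if it is a literal or starts with a quantifier. Every
formula is built by $\wedge$ and $\vee$ from prime formulas, its \emph{components}.
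The \emph{rank} counts alternating blocks of quantifiers:
\begin{itemize}
\item literals have rank $0$, and $\rk(A\wedge B)=\rk(A\vee B)=\max(\rk A,\rk B)$;
\item $\rk(Qx\,A)$ is the maximum, over the components $P$ of $A$, of $\rk P$ if $P$
starts with $Q$, and of $\rk P+1$ otherwise.
\end{itemize}
The rank is invariant under negation and substitution. Boolean combinations of
$\Sigma_d$ and $\Pi_d$ formulas have rank at most $d$.

\paragraph{Proofs.}
Sequents are finite sets of formulas. In an inference of conclusion $\Gamma$, each
premise has one \emph{minor formula} $B$ and is a subset of $\Gamma\cup\{B\}$. Thus
weakening and contraction are implicit. The rules are:
\begin{center}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{l|l|l}
\textsc{Rule} & \textsc{Principal in $\Gamma$} & \textsc{Premises and minor formulas}\\
\hline
axiom & literals $\ell$ and $\neg\ell$ & none\\
$\vee$ & $A_1\vee A_2$ & one, with $A_1$ or $A_2$\\
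$\wedge$ & $A_1\wedge A_2$ & two, with $A_1$ and $A_2$\\
$\exists$ & $\exists x\,A$ & one, with $A[t/x]$\\
$\forall$ & $\forall x\,A$ & one, with $A[a/x]$, for $a$ not free in $\Gamma$\\
cut & none & two, with $A$ and $\neg A$
\end{tabular}
\end{center}
A \emph{proof} of $\Gamma$ is a finite rooted dag of inferences whose root is labelled
with a subset of $\Gamma$. Its nodes are its \emph{lines}, and their number is its
\emph{length}. It is \emph{tree-like} if the dag is a tree. Its \emph{rank} is the
largest rank of its cut formulas. A proof of length $n$ unfolds into a tree-like proof
of the same rank and of length less than $2^n$.

\paragraph{Herbrand Complexity.}
A sequent $\Gamma$ is \emph{existential} if its members have the form
$\exists\vec x\,F$, with $F$ quantifier-free and $\vec x$ possibly empty. Then
$\HC(\Gamma)$ is the least number of instances $F[\vec t/\vec x]$ of quantified
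members that, together with the quantifier-free members, have a tautological
disjunction.

\begin{lemma}[Herbrand disjunctions from cut-free proofs]\label{l:herbrand}
If an existential sequent $\Gamma$ has a cut-free proof of length $n$, then
$\HC(\Gamma)\leq n$.
\end{lemma}
\begin{proof}
Take the quantifier-free minor formulas of the $\exists$ inferences. Suppose that a
valuation falsifies them and the quantifier-free members of $\Gamma$. From a line whose
quantifier-free formulas are all false, one can always move to a premise with the same
property. Starting at the root, we reach an axiom with this property, which is
absurd.\qed
\end{proof}

\paragraph{Two Transformations.}
The length ignores the size of formulas. A standard pruning argument bounds the size
of cut formulas by the length.

\begin{lemma}[Pruning]\label{l:prune}
If $\Gamma$ has a tree-like proof of length $n$ and rank at most $d$, then it has one
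in which, moreover, each cut formula has at most $n$ occurrences of literals.
\end{lemma}
\begin{proof}
The \emph{parent} of a formula $B$ in a premise is $B$ itself in the conclusion, if it
is there. Otherwise $B$ is the minor formula, and its parent is the principal formula,
or the cut. Following parents, each occurrence descends to the root or to a cut on
some $A$. In the second case, it is an instance of the sub-formula of $A$ or $\neg A$
at a definite position. Call a position of this cut \emph{used} if it comes from a
principal occurrence. Used positions are closed under prefixes.

Fix a closed atom $q$. For every cut, put $q$ at the minimal unused positions of $A$
and $\neg q$ at those of $\neg A$, and change accordingly all occurrences descending
to that cut. Principal formulas keep their main symbol, the literals of axioms are
untouched, and no variable is added. So all inferences remain correct, and ranks do not
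increase. Each $\wedge$ or $\vee$ left in $A$ is used by a different inference above
the cut, so $A$ has at most $n$ literals.\qed
\end{proof}

A proof is \emph{cumulative} if each premise is exactly its conclusion plus its minor
formula. The following construction is due to Buss \cite{Buss15}.

\begin{lemma}[Atomic cuts are sharing]\label{l:atomic}
A cumulative tree-like proof whose cuts are all on literals can be turned into a
cut-free proof that is not longer.
\end{lemma}
\begin{proof}
By induction, we turn each sub-proof of root $\Delta$ into a cut-free proof of
$\Delta$, not longer, all of whose lines contain $\Delta$. The only non-trivial case
is a cut, for which we have proofs $\rho_1$ of $\Delta,\ell$ and $\rho_2$ of
$\Delta,\neg\ell$. If $\ell\in\Delta$, take $\rho_1$. Otherwise delete $\ell$ from all
lines of $\rho_1$. This can spoil only axioms on $\ell$. Each of those contains
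$\Delta,\neg\ell$, so we can replace them all by the root of a single copy of
$\rho_2$.\qed
\end{proof}

\section{Lowering the Rank with One Exponential}
In this section, we prove the upper bounds. Fix $r,k\geq1$, and call a formula
\emph{small} if it has rank at most $r$ and at most $k$ occurrences of literals. Fix a
tree-like proof $\pi$ of $\Gamma$, of length $n$, whose cut formulas are small. We
build a new proof of $\Gamma$ from the root upwards, consulting $\pi$ to choose each
inference.

\paragraph{States.}
Let $\Delta$ be a sequent, and let $W$ be a finite map from universal formulas to
terms, thought of as a table of counter-examples. The formulas \emph{refuted} by
$(\Delta,W)$ are defined inductively:
\begin{description}
\item[(R1)] the members of $\Delta$ and of $\dom\,W$ are refuted;
\item[(R2)] $A\vee B$ is refuted if both $A$ and $B$ are, and $A\wedge B$ is refuted
if one of them is;
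\item[(R3)] a small formula $\exists x\,A$ of rank $r$ is refuted if
$\forall x\,\neg A\notin\dom\,W$.
\end{description}
A formula is \emph{firmly} refuted if it is refuted without using (R3). Firm
refutation persists when $\Delta$ and $W$ grow. A \emph{state} is a pair $(\Delta,W)$
such that $\Gamma\subseteq\Delta$ and $A[t/x]$ is firmly refuted whenever
$W(\forall x\,A)=t$.

A prime formula $P$ is \emph{pending} if $\rk P<r$ and neither $P$ nor $\neg P$ is in
$\Delta$.

\begin{lemma}[Dichotomy]\label{l:dich}
If $B$ is small and has no pending component, then $B$ or $\neg B$ is refuted.
\end{lemma}
\begin{proof}
For a component of rank less than $r$, use (R1). A component of rank $r$ and its
negation are $\exists x\,A$ and $\forall x\,\neg A$, in some order, and one of them is
refuted by (R1) or (R3). By (R2), the property passes to conjunctions and
disjunctions.\qed
\end{proof}

\paragraph{The Walk.}
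A state determines a walk up $\pi$, which carries a substitution $\sigma$. It starts at
the root, with the identity.
\begin{itemize}
\item At a $\forall$ inference with principal formula $F$ and eigenvariable $a$, it
moves to the premise if $F\sigma\in\dom\,W$, and it redefines $\sigma(a):=W(F\sigma)$.
\item At any other line, it moves to the first premise whose minor formula $B$ is such
that $B\sigma$ is refuted.
\end{itemize}
It stops when it cannot move. At each line visited, $A\sigma$ is refuted for every
formula $A$ of that line. This holds at the root, since $\Gamma\subseteq\Delta$, and
moves of the second kind clearly preserve it. Moves of the first kind preserve it by
the eigenvariable condition and the definition of states.

\paragraph{The Four Actions.}
Suppose that the walk of $(\Delta,W)$ stops at line $\nu$ with substitution $\sigma$.
Let $F$ be the principal formula of $\nu$, if it is a logical inference.
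\begin{enumerate}
\item \emph{Close.} If $\nu$ is an axiom, then $\Delta$ is an axiom, because literals
are refuted only by being in $\Delta$. The branch ends.
\item \emph{Copy.} If $F\sigma\in\Delta$, apply the rule of $\nu$ to $F\sigma$ in
$\Delta$, cumulatively, and continue with each premise. For $\vee,\wedge,\exists$, the
minor formulas are those of $\nu$ under $\sigma$. For $\forall$, take an eigenvariable
$b$ not free in $\Delta$, and set $W(F\sigma):=b$.
\end{enumerate}
In the remaining case, $\nu$ is a cut, or it is an $\exists$ inference and $F\sigma$ is
refuted by (R3). Indeed, if $F\sigma$ were refuted by (R2) or by being in $\dom\,W$,
the walk would have moved on. Let $B$ be the cut formula or the minor formula. Then
$B\sigma$ is small and not refuted.
\begin{enumerate}
\setcounter{enumi}{2}
\item \emph{Split.} If $B\sigma$ has a pending component $P$, cut on $P$, and continue
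with $\Delta,P$ and with $\Delta,\neg P$.
\item \emph{Learn.} Otherwise $\neg B\sigma$ is refuted, by Lemma~\ref{l:dich}. As the
walk has stopped, $\nu$ is not a cut. So $F=\exists x\,A$ and $B=A[t/x]$. Set
$W(\neg F\sigma):=t\sigma$ and continue, without adding any inference.
\end{enumerate}
Learning produces a state. Indeed, $\neg F\sigma$ is universal of rank $r$, so the
existential components of $\neg B\sigma$ have rank less than $r$, and its refutation
cannot use (R3). The other actions clearly produce states. No action overwrites an
entry of $W$.

\begin{proposition}[Rank reduction]\label{p:reduce}
The sequent $\Gamma$ has a cumulative tree-like proof of length at most $2^{3kn}$,
whose cut formulas are prime, small, and of rank less than $r$.
\end{proposition}
\begin{proof}
Apply the actions starting from $(\Gamma,\emptyset)$, and follow one branch of the
construction. Along it, $\Delta$ and $W$ only grow. Since $\pi$ is a tree, there is
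only one path to each line $\nu$. By induction on this path, all walks that visit
$\nu$ do so with the same substitution.

We count the actions taken at $\nu$. There are at most $k$ splits, as each of them
settles another component of one fixed small formula. There is at most one copy, since
afterwards no walk stops at $\nu$. There is at most one learning step, since afterwards
(R3) no longer applies to $F\sigma$. Hence the branch is finite, ends with an axiom, and
contains at most $(k+1)n$ other inferences. So the proof has at most
$2^{(k+1)n+1}\leq2^{3kn}$ lines.\qed
\end{proof}

Iterating the reduction gives all the upper bounds.

\begin{proposition}[Upper bounds]\label{p:upper}
Let $d\geq1$, and let $H$ be an entry of Fig.~\ref{fig:table}. If $\Gamma$ has a proof
of the kind given by the row, of length $n$ and rank at most $d$, then it has an output
of the kind given by the column, of size at most $2_H(6n^2)$. For the first column,
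$\Gamma$ is assumed to be existential.
\end{proposition}
\begin{proof}
Take a tree-like proof, prune it, and apply Proposition~\ref{p:reduce} with $k=n$ and
$r=d,\dots,1$. The lengths satisfy $n_0=n$ and $n_{i+1}\leq2^{3n\cdot n_i}$. Since
$6n\leq2^{3n}$, we get $6n\cdot n_{i+1}\leq2^{6n\cdot n_i}$, and so
$n_d\leq2_d(6n^2)$. The last proof has cuts only on literals. Lemma~\ref{l:atomic}
gives the second column, Lemma~\ref{l:herbrand} gives the first, and unfolding gives
the third.

For a dag, unfold it first, and use $2_d(6\cdot4^n)\leq2_{d+1}(6n^2)$.\qed
\end{proof}

\section{A Game on Short Clauses}
In this section, we build the propositional core of the lower bounds. It is a set of
clauses with a refutation of depth $O(D)$, whose inconsistency can nonetheless be hidden
for $2^{\Omega(D)}$ rounds from someone who can only ask about clauses.

\paragraph{Blocks.}
We use propositional variables $p_0,p_1,\dots$ A \emph{block} is a tuple of natural
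numbers $\beta=(h,w,x,\vec u)$, where $\vec u=u_1,u_2,u_3$. It has \emph{height} $h$,
\emph{address} $w$, and \emph{clause}
\[K_\beta:=p_x\vee p_{u_1}\vee\neg p_{u_2}\vee\neg p_{u_3}.\]
A block $\beta=(h+1,w,x,\vec u)$ has three children:
\begin{align*}
\beta_0&:=(h,\ 3w,\ 3w,\ \vec u),\\
\beta_1&:=(h,\ 3w+1,\ 3w+1,\ \vec u),\\
\beta_2&:=(h,\ 3w+2,\ 0,\ x,\ 3w,\ 3w+1).
\end{align*}
Let $\mathcal B_D$ be the ternary tree of blocks with root $(D,2,0,0,1,1)$. We read
$p_0$ as false and $p_1$ as true, and we call $p_0$ and $\neg p_1$ the \emph{dummy}
literals. With this reading, the clauses of the three children imply that of their
parent, by resolving on $p_{3w}$ and $p_{3w+1}$. The clause of the root is false.

A block of $\mathcal B_D$ is \emph{closed} if $x=0$, and \emph{open} otherwise. Thus
$\beta_0$ and $\beta_1$ are open, while $\beta_2$ and the root are closed. The
\emph{inner variables} of $\beta$ are the $p_v$ such that $v$ is the address of a proper
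descendant of $\beta$. They do not occur in $K_\beta$, whose indices are at most $w$.
Distinct blocks have distinct addresses. So the three children have disjoint sets of
inner variables, and these sets avoid $p_{3w}$ and $p_{3w+1}$.

\paragraph{The Game.}
A \emph{question} is a leaf of $\mathcal B_D$, and an \emph{answer} to it is a literal
of its clause. Questions are asked one at a time, adaptively, and may be repeated.

\begin{definition}[Safe blocks]
A block $\beta$ is \emph{$M$-safe} if there is a strategy for answering fewer than $M$
questions among the leaves of the sub-tree of $\beta$, such that at every moment:
\begin{enumerate}
\item the answers given are consistent, and are literals on inner variables of $\beta$;
\item for each non-dummy literal $\ell$ of $K_\beta$, the answers extend to an
assignment of the inner variables under which the clause of each of those leaves
contains $\ell$ or a true inner literal.
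\end{enumerate}
Such an assignment is a \emph{completion for $\ell$}.
\end{definition}

\begin{lemma}[Safety]\label{l:safe}
Let $o(h):=2^{\lfloor h/2\rfloor}$ and $c(h):=2^{\lceil h/2\rceil}$. Open blocks of
height $h$ are $o(h)$-safe, and closed ones are $c(h)$-safe.
\end{lemma}
\begin{proof}
By induction on $h$. At height $0$ there are no questions, and the only clause contains
$\ell$. Let $\beta=(h+1,w,x,\vec u)$, and note that
\[o(h)\leq c(h)=o(h+1)\leq2\,o(h)=c(h+1).\]
A child \emph{overflows} when it receives its $o(h)$-th question, if it is open, or its
$c(h)$-th question, if it is closed. There are fewer than $2\,o(h)$ questions, so at most
one child overflows. If $\beta$ is open there are fewer than $c(h)$ questions, so
$\beta_2$ does not overflow.

Answer within each child by its own strategy, until it overflows. When $\beta_i$
overflows, take the literal $\ell_i$ of $K_{\beta_i}$ given by
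\[\ell_0:=p_{3w},\qquad \ell_1:=p_{3w+1},\qquad \ell_2:=\neg p_{3w},\]
and freeze a completion of $\beta_i$ for $\ell_i$. Answer this and all later questions in
$\beta_i$ with $\ell_i$, or with a literal that the completion makes true. Condition 1
holds.

For condition 2, let $\ell$ be a non-dummy literal of $K_\beta$. We first assign $p_{3w}$
and $p_{3w+1}$, making $\ell_i$ true if $\beta_i$ has overflowed.
\begin{itemize}
\item \emph{$\ell$ is $p_x$.} Then $\beta$ is open, so $\beta_2$ has not overflowed. Make
both variables true. They satisfy $K_{\beta_0}$ and $K_{\beta_1}$, and $\ell$ occurs in
$K_{\beta_2}$.
\item \emph{$\ell$ comes from $\vec u$.} Then $\ell$ occurs in $K_{\beta_0}$ and
$K_{\beta_1}$. Since at most one child has overflowed, we can make one of the two
variables false. This satisfies $K_{\beta_2}$.
\end{itemize}
In both cases, the clause of each child has a non-dummy literal that is $\ell$ or has
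been made true. Complete each child that has not overflowed for this literal, and keep
the frozen completion of the other one, if any.\qed
\end{proof}

Applying the lemma to the root, we can answer fewer than $M_D:=2^{\lceil D/2\rceil}$
questions in a way that is consistent, also with $\neg p_0$ and $p_1$.

\section{Matching Lower Bounds}
In this section, we describe $\mathcal B_D$ in first-order logic, for $D=2_{d-1}(n)$.
Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $d$.

\paragraph{The Theory.}
There is a unary predicate $p$. The other symbols have a \emph{standard interpretation}
in $\mathbb N$:
\begin{itemize}
\item $s$ is the successor, $m(y,x)$ is $x+2^y$, and $f_iw$ is $3w+i$ for $i=0,1,2$;
\item $S(x,z)$ says $z=x+1$, and $E(y,x,z)$ says $z=x+2^y$;
\item $\approx$ is equality, and $N(h,w,x,\vec u)$ says that $(h,w,x,\vec u)$ is in
$\mathcal B_D$.
\end{itemize}
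We write $\num n$ for $s^n0$, $\ex(y)$ for $m(y,0)$, and $K(x,\vec u)$ for
$p(x)\vee p(u_1)\vee\neg p(u_2)\vee\neg p(u_3)$. The theory $T$ consists of the universal
closures of the following formulas.
\begin{description}
\item[(T1)] $S(x,sx)$, \quad $E(y,x,m(y,x))$, \quad $x\approx x$.
\item[(T2)] $E(0,x,z)\to S(x,z)$.
\item[(T3)] $S(y,y')\wedge E(y',x,z)\to E(y,m(y,x),z)$.
\item[(T4)] $S(h,h')\wedge N(h',w,x,\vec u)\to{}$\\
$N(h,f_0w,f_0w,\vec u)\wedge N(h,f_1w,f_1w,\vec u)\wedge N(h,f_2w,0,x,f_0w,f_1w)$.
\item[(T5)] $\vec x\approx\vec y\to(E(\vec x)\leftrightarrow E(\vec y))$, and the same
for $N$.
\item[(T6)] $\neg p(0)$, \quad $p(\num1)$.
\item[(T7)] $N(0,w,x,\vec u)\to\bigl(K(x,\vec u)\vee K(x,\vec u)\bigr)$.
\end{description}
Axioms (T1)--(T5) are true in the standard interpretation. There is no equality axiom for
$p$. The repetition in (T7) makes a cut-free proof branch at every question.

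Let $\neg T$ be the set of the negated axioms. For $d\geq1$, we consider the existential
sequent
\[\Theta_{d,n}\ :=\ \neg T,\ \neg N(\ex^{d-1}(\num n),\num2,0,0,\num1,\num1).\]

\paragraph{Long Proofs Without Cuts.}
A cut-free proof has no way of learning about $p$ other than by asking questions.

\begin{proposition}[Hardness]\label{p:hard}
Let $n\geq6$. Then $\HC(\Theta_{d,n})\geq2_d(n/3)$, and every cut-free tree-like proof of
$\Theta_{d,n}$ has length at least $2_{d+1}(n/3)$.
\end{proposition}
\begin{proof}
Let $D=2_{d-1}(n)$ and $M=M_D$. By induction on $d$, we have
$D\geq2\cdot2_{d-1}(n/3)+2$. Hence $M-1\geq2_d(n/3)$, and it suffices to prove the bounds
$M$ and $2^{M-1}$. Evaluate terms in the standard interpretation, giving value $0$ to free
variables, and identify $p(t)$ with $p_v$, where $v$ is the value of $t$. Count $\neg p_0$
and $p_1$ among the answers from the start.

Take fewer than $M$ instances of members of $\Theta_{d,n}$. Each instance of the negation
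of (T7) whose $N$-atom is true names a leaf. Ask these leaves, and interpret $p$ so that
the answers are true. All the instances and all the quantifier-free members are then false.
So $\HC(\Theta_{d,n})\geq M$.

Now take a cut-free tree-like proof. It has no $\forall$ inferences. We climb it from the
root while playing the game, so that each formula of the current line is of one of the
following kinds:
\begin{enumerate}
\item a false formula not containing $p$;
\item the negation of (T7), with none, some, or all of its quantifiers instantiated;
\item $\neg K\wedge\neg K$, where $K$ is the clause of a leaf;
\item a conjunction of one or more $p$-literals, one of which negates an answer.
\end{enumerate}
This holds at the root. It cannot hold at an axiom, because the answers are consistent.
Consider the principal formula of the current line.

If it is of kind 1, some premise has a false minor formula. If it is of kind 2 and
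quantified, the minor formula is of kind 2. If it is
$N(0,\dots)\wedge(\neg K\wedge\neg K)$, go left when the atom is false, and right
otherwise; the minor formula is of kind 1 or 3. If it is of kind 3, ask the leaf. Then
$\neg K$ is of kind 4, and we may continue in \emph{either} premise. If it is of kind 4
and not of kind 3, go to a conjunct of kind 4.

So a climb can be interrupted only when it needs an $M$-th answer. Before that, it has a
free choice between two premises $M-1$ times. As the proof is a tree, different choices
lead to different lines, and there are at least $2^{M-1}$ lines.\qed
\end{proof}

\paragraph{Short Proofs with Cuts.}
Call a sequent $\Lambda$ \emph{$T$-valid} if $\neg T,\Lambda$ is valid. By completeness,
all the substitution instances of a fixed $T$-valid sequent have cut-free tree-like proofs
of length $O(1)$, once $\neg T$ is added. From now on, we leave $\neg T$ implicit. Define:
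\begin{align*}
J_1(y)&:=\forall w\,x\,\vec u\,\bigl(N(y,w,x,\vec u)\to K(x,\vec u)\bigr),\\
J_{i+1}(y)&:=\forall x\,z\,\bigl(E(y,x,z)\wedge J_i(x)\to J_i(z)\bigr).
\end{align*}
The formula $J_i$ has rank $i$. Only its meaning and its rank are used below, so it can be
replaced by a prenex $\Pi_i$ form.

\begin{lemma}[Progressiveness]\label{l:prog}
For each $i\geq1$, the theory $T$ implies:
\[\text{(a) }J_i(0),\qquad
\text{(b) }S(y,y')\wedge J_i(y)\to J_i(y'),\qquad
\text{(c) }J_{i+1}(y)\to J_i(\ex(y)).\]
\end{lemma}
\begin{proof}
We prove (a) and (b) by induction on $i$. For $i=1$, (a) is (T7). For (b), assume
$N(y',w,x,\vec u)$. From (T4) and $J_1(y)$, we get $K(f_0w,\vec u)$, $K(f_1w,\vec u)$, and
$K(0,x,f_0w,f_1w)$. Together with $\neg p(0)$, these give $K(x,\vec u)$.

For $i+1$, (a) follows from (T2) and from (b) for $i$. For (b), assume $E(y',x,z)$ and
$J_i(x)$. We apply $J_{i+1}(y)$ twice: with (T1) it gives $J_i(m(y,x))$, and then with (T3)
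it gives $J_i(z)$.

Lastly, (c) follows from (a) and $E(y,0,\ex(y))$.\qed
\end{proof}

\begin{proposition}[Short trees]\label{p:tree}
The sequent $\Theta_{d,n}$ has a tree-like proof of rank $d$ and length $O(n)$.
\end{proposition}
\begin{proof}
Derive in turn
\[J_d(0),\ J_d(\num1),\ \dots,\ J_d(\num n),\ J_{d-1}(\ex(\num n)),\ \dots,\
J_1(\ex^{d-1}(\num n)).\]
Each step cuts the previous formula against an instance of one of finitely many $T$-valid
sequents, given by Lemma~\ref{l:prog} and (T1). Conclude by a cut against an instance of
$\neg J_1(y),\neg N(y,\num2,0,0,\num1,\num1)$, which is $T$-valid by (T6).\qed
\end{proof}

\paragraph{Sharing Replaces a Quantifier Block.}
The outer quantifiers of $J_d$ serve only to use one lemma at two different arguments. A
dag can prove the lemma once, with free variables, and bind those variables anew at each
use.

\begin{proposition}[Short dags]\label{p:dag}
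If $d\geq2$, then $\Theta_{d,n}$ has a proof of rank $d-1$ and length $O(n)$.
\end{proposition}
\begin{proof}
Let $J:=J_{d-1}$, let $a_0,b_0,\dots,a_n,b_n$ be distinct variables, and let
\[\Lambda_i(t,u)\ :=\ \neg E(\num i,t,u),\ \neg J(t),\ J(u).\]

\emph{Instantiation.} Let $t$ and $u$ be terms without $a_i$ and $b_i$. We derive
$\Lambda_i(t,u)$ from the line $\Lambda_i(a_i,b_i)$ with $O(1)$ new lines. Let $R$ be
$a_i\approx t\wedge b_i\approx u$. The argument of $J$ occurs only as an argument of $E$ or
$N$. Therefore, by (T1) and (T5), the sequents
\[\neg R,\neg E(\num i,t,u),E(\num i,a_i,b_i)\qquad
\neg R,\neg J(t),J(a_i)\qquad \neg R,\neg J(b_i),J(u)\]
are instances of fixed $T$-valid sequents. Three cuts give $\neg R,\Lambda_i(t,u)$, and two
$\forall$ inferences give $\forall a_i\forall b_i\neg R,\Lambda_i(t,u)$. Cut this against
$\exists a_i\exists b_i\,R$, which has rank $1$ and follows from (T1).

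\emph{Doubling.} The sequent $\Lambda_0(a_0,b_0)$ is $T$-valid, by (T2) and
Lemma~\ref{l:prog}(b). Suppose that we have the line $\Lambda_i(a_i,b_i)$. Write $a,b$ for
$a_{i+1},b_{i+1}$, and let $t:=m(\num i,a)$. Instantiate that same line twice, to
$\Lambda_i(a,t)$ and to $\Lambda_i(t,b)$, and cut on $J(t)$. By (T1) and (T3), the sequents
$E(\num i,a,t)$ and $\neg E(s\num i,a,b),E(\num i,t,b)$ are instances of fixed $T$-valid
sequents. Two cuts against them give $\Lambda_{i+1}(a,b)$.

We thus reach $\Lambda_n(a_n,b_n)$ in $O(n)$ lines. Instantiate it to
$\Lambda_n(0,\ex(\num n))$, and cut against $E(\num n,0,\ex(\num n))$ and $J(0)$. This gives
$J_{d-1}(\ex(\num n))$, and we continue as in Proposition~\ref{p:tree}.\qed
\end{proof}

We can now put the two halves together.

\begin{theorem}[Exact heights]\label{thm:main}
Let $d\geq1$, and let $H$ be an entry of Fig.~\ref{fig:table}. Consider the sequents
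(existential ones, for the first column) having a proof of the kind given by the row, of
rank at most $d$ and length at most $n$. Let $C(n)$ be the maximum, over these sequents, of
the least size of an output of the kind given by the column. There is $\delta>0$, depending
only on $d$, such that for all large $n$
\[2_H(\delta n)\ \leq\ C(n)\ \leq\ 2_H(6n^2).\]
\end{theorem}
\begin{proof}
The upper bound is Proposition~\ref{p:upper}. For the first row, use the sequents
$\Theta_{d,n}$ and Proposition~\ref{p:tree}. For the second row, use $\Theta_{d+1,n}$ and
Proposition~\ref{p:dag}. Proposition~\ref{p:hard} gives the lower bounds in the first and
third columns, and Lemma~\ref{l:herbrand} transfers them from the first column to the
second.\qed
\end{proof}

\begin{corollary}[Speed-ups at every level]
Let $d\geq1$. The sequents $\Theta_{d+1,n}$ have tree-like proofs of rank $d+1$ and dag
proofs of rank $d$, both of length $O(n)$. Their tree-like proofs of rank at most $d$ have
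length $2^{\Omega(n)}$.
\end{corollary}
\begin{proof}
For $n\geq6$, a tree-like proof of rank at most $d$ and length $L$ gives
$2_{d+1}(n/3)\leq\HC(\Theta_{d+1,n})\leq2_d(6L^2)$. Hence $6L^2\geq2^{n/3}$.\qed
\end{proof}

\section{Formula Depth and the $\varepsilon$-Calculus}
In this section, we turn to two measures that count single quantifiers rather than blocks.
The lower bounds here concern Herbrand complexity, so equality axioms are harmless and a
standard family of sequents suffices \cite{Pudlak98,Buss12}.

\paragraph{A Second Family.}
Let $U$ consist of the equality axioms for $\approx$ and all symbols, including $p$, and of
the universal closures of
\[m(0,x)\approx sx,\qquad m(sy,x)\approx m(y,m(y,x)),\qquad p(0),\qquad p(x)\to p(sx).\]
Let $\Xi_{d,n}$ be the sequent $\neg U,\,p(\ex^d(\num n))$. Define $I_0:=p$ and
$I_{i+1}(y):=\forall x\,(I_i(x)\to I_i(m(y,x)))$. By the induction of Lemma~\ref{l:prog},
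$U$ implies
\begin{equation}\label{eq:I}
I_i(0),\qquad I_i(y)\to I_i(sy),\qquad I_{i+1}(y)\to I_i(\ex(y)).
\end{equation}
Moreover, $\HC(\Xi_{d,n})\geq2_d(n)$. Indeed, given fewer instances, there is $j<2_d(n)$
such that $p(x)\to p(sx)$ is not instantiated at any term of value $j$. Interpreting $p$ as
$\{0,\dots,j\}$ falsifies the disjunction.

\paragraph{Depth.}
The depth of a formula counts all its nested connectives and quantifiers. It is at least
the rank, so Proposition~\ref{p:upper} applies to cut formulas of depth $d$. The next result
makes the constant exact for this measure in the first two columns.

\begin{proposition}[Cuts of small depth]\label{p:depth}
The lower bounds in the first two columns of Fig.~\ref{fig:table} hold even if every cut
formula is a literal preceded by at most $d$ quantifiers.
\end{proposition}
\begin{proof}
Add to $U$ a pairing function and its projections, with their equations and equality
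axioms. Each $I_i$ is then equivalent to a prenex formula with $i$ quantifiers. For
$i\leq d$, add a new predicate and a universal axiom defining it as the matrix of this
formula. We may then assume that $I_i$ is a literal preceded by $i$ quantifiers. The bound
on $\HC$ is unaffected, since the interpretation above extends to the new symbols.

By (\ref{eq:I}), the chain of cuts of Proposition~\ref{p:tree} proves $\Xi_{d,n}$ as a tree
of length $O(n)$. To prove $\Xi_{d+1,n}$ as a dag, follow Proposition~\ref{p:dag} with
$\Lambda_i(t):=\neg I_d(t),I_d(m(\num i,t))$. Instantiation uses two cuts on instances of
$I_d$ and one on $\exists a_i\,(a_i\approx t)$. Doubling cuts $\Lambda_i(a)$ against
$\Lambda_i(m(\num i,a))$, and then against an instance of the $U$-valid sequent
$\neg I_d(m(y,m(y,x))),I_d(m(sy,x))$. Finally, $\Lambda_n(0)$ and (\ref{eq:I}) give
$p(\ex^{d+1}(\num n))$.\qed
\end{proof}

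\paragraph{$\varepsilon$-Proofs.}
Every $\varepsilon$-term is uniquely of the form $g(\vec u)$, where $g$ is its
$\varepsilon$-matrix \cite{HB39,MiyamotoMoser}. We view matrices as function symbols. Thus
each \emph{choice symbol} $g$ has a positive rank and a quantifier-free formula
$A_g(x,\vec y)$, containing $x$, whose choice symbols have smaller rank. Its \emph{critical
formulas} are
\[A_g(t,\vec u)\to A_g(g(\vec u),\vec u).\]
Let $\Gamma$ be an existential sequent without choice symbols. An
\emph{$\varepsilon$-proof} of $\Gamma$ is a list of critical formulas and of instances of
members of $\Gamma$, such that the former tautologically imply the disjunction of the
latter. Its \emph{rank} is the largest rank of its choice symbols. Its \emph{size} is its
number of formulas plus its number of distinct sub-terms.

\begin{proposition}[One exponential per rank]\label{p:eps-up}
If $\Gamma$ has an $\varepsilon$-proof of rank $r$ and size $n$, then
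$\HC(\Gamma)\leq2_{r+1}(4n+4)$.
\end{proposition}
\begin{proof}
We apply the finite injury argument of \cite{Ackermann40,Avigad02} to decision trees. An
\emph{inquiry} is a finite binary tree whose inner nodes ask for the truth value of
quantifier-free formulas. A leaf is labelled with an instance of a member of $\Gamma$ that
the answers on its branch tautologically imply, or with a critical formula whose negation
they imply. It may be unlabelled if those answers are contradictory. The \emph{cost} is the
maximum, over all branches, of the number of nodes plus the number of distinct sub-terms on
the branch. Asking all formulas of the $\varepsilon$-proof gives an inquiry of cost at most
$n+1$.

Let $\tau$ be an inquiry of cost $c$ whose choice symbols have rank at most $r$. We remove
those of rank $r$, obtaining cost at most $c\,2^c$.

A \emph{cell} is a term $g(\vec v)$ whose only symbol of rank $r$ is its head $g$. Let $W$
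map finitely many cells to terms without symbols of rank $r$. We define $t^W$
homomorphically, except at symbols $g$ of rank $r$. There, the \emph{cell of} $g(\vec u)$ is
$g(\vec u^W)$, and $g(\vec u)^W$ is the value of $W$ at this cell, or $0$ if there is none.
This operation preserves tautological consequence, instances of members of $\Gamma$, and
critical formulas of rank less than $r$.

The new inquiry is the tree of the following procedure. It starts with $W=\emptyset$, and
maintains that its answers imply $A_g(t,\vec v)$ whenever $W(g(\vec v))=t$. In a
\emph{run}, it follows $\tau$ from the root, asking $F^W$ in place of each question $F$, or
reusing the answer if $F^W$ has been asked before. If the leaf reached is not a critical
formula of rank $r$, it stops, with the image of the label, if any. Otherwise, the answers
imply $A_g(t^W,\vec u^W)$ and $\neg A_g(g(\vec u)^W,\vec u^W)$. If the cell of $g(\vec u)$
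is in $\dom\,W$, they are contradictory, and it stops. If not, it gives that cell the value
$t^W$ and starts a new run.

For each run, list the distinct sub-terms with head of rank $r$ on its branch of $\tau$,
leaf included. List them by first appearance, with sub-terms before the terms containing
them. Write $1$ for those whose cell is in $\dom\,W$ and $0$ for the others, and pad with
zeros to length $c$. Suppose that the run defines a new cell, and let $i$ be the first
position having that cell. By induction along the list, the update changes neither the
values of the first $i-1$ terms nor the cells of the first $i$ terms. So the next run gets
the same answers up to the node where the $i$-th term appears. Its word agrees with the old
one before position $i$, and has $1$ instead of $0$ at $i$.

The words increase lexicographically, so there are at most $2^c$ runs. Each sub-term on a
new branch is the image of a sub-term met in one of the runs. Hence the new cost is at most
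$c\,2^c$.

Since $4c\,2^c\leq2^{4c}$, after $r$ rounds the cost is at most $2_r(4n+4)$, and no critical
formula is left. There are at most $2_{r+1}(4n+4)$ leaves, and the disjunction of their
labels is a tautology.\qed
\end{proof}

The matching lower bound shows that nested $\varepsilon$-terms have the same effect as
shared sub-proofs.

\begin{theorem}[Exact height for $\varepsilon$-proofs]\label{thm:eps}
Let $r\geq1$. The largest Herbrand complexity of a sequent with an $\varepsilon$-proof of
rank at most $r$ and size at most $n$ lies between $2_{r+1}(\Omega(n))$ and
$2_{r+1}(4n+4)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{p:eps-up}, it suffices to give an $\varepsilon$-proof of $\Xi_{r+1,n}$
of rank $r$ and size $O(n)$. Define choice symbols $g_i$ of rank $i$, and quantifier-free
formulas $I^*_i$, by $I^*_0:=p$ and
\[A_{g_{i+1}}(x,y):=I^*_i(x)\wedge\neg I^*_i(m(y,x)),\qquad
I^*_{i+1}(y):=\neg A_{g_{i+1}}(g_{i+1}(y),y).\]
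Write $I^*_r(z)$ as $B(z,\vec\theta(z))$, where $B$ has no choice symbols. Let $\kappa$ be a
choice symbol of rank $1$ with
\[A_\kappa(w,x,z,\vec y):=(B(z,\vec y)\wedge w\approx z)\vee
(\neg B(z,\vec y)\wedge w\approx x).\]
Let $\mathit{next}(y,x)$ be the term $\kappa(x,z,\vec\theta(z))$ for $z:=m(y,x)$.

Let $U^*$ be $U$ plus the universal closures of the critical formulas of these symbols. It
implies $I^*_i\leftrightarrow I_i$, so $I^*_r$ respects $\approx$. It also implies that
$\mathit{next}(y,x)\approx m(y,x)$ if $I^*_r(m(y,x))$ holds, and that
$\mathit{next}(y,x)\approx x$ otherwise. Let $L(y,x)$ be $I^*_r(x)\to I^*_r(m(y,x))$. Then
$U^*$ implies
\[L(0,x),\qquad L(y,\mathit{next}(y,x))\to L(sy,x),\qquad L(y,0)\to p(\ex^{r+1}(y)).\]
The first and the third follow from (\ref{eq:I}). For the second, assume
$L(y,\mathit{next}(y,x))$ and $I^*_r(x)$. If $I^*_r(m(y,x))$ failed, the first assumption
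would amount to $L(y,x)$, a contradiction. So $I^*_r(m(y,x))$ holds, the first assumption
amounts to $L(y,m(y,x))$, and $I^*_r(m(sy,x))$ follows.

By Herbrand's theorem, each of the three formulas follows tautologically from a fixed finite
set of instances of $U^*$. Let $t_n:=0$ and $t_i:=\mathit{next}(\num i,t_{i+1})$. Use the
first formula at $t_0$, the second at $(\num i,t_{i+1})$ for each $i<n$, and the third at
$\num n$. Together they imply $p(\ex^{r+1}(\num n))$. Each use adds $O(1)$ formulas and
$O(1)$ sub-terms.\qed
\end{proof}

\section{Conclusions}
We determined the height of the tower in first-order cut elimination, for every number of
quantifier blocks. It is the sum of three contributions, each of which is unavoidable:
\begin{enumerate}
\item \emph{Quantifiers}: one exponential for each block in the cut formulas;
\item \emph{Sharing in the input}: one exponential if the given proof is a dag;
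\item \emph{No sharing in the output}: one exponential if the result must be a tree.
\end{enumerate}
The propositional structure of the cut formulas adds nothing to these.

\paragraph{Future Work.}
Two finer questions remain. For cut formulas of \emph{depth} $d$, our results give $d$ or
$d+1$ exponentials from trees to trees, because the sequents $\Theta_{d,n}$ use blocks of
several quantifiers and compound matrices. For the $\varepsilon$-calculus, we do not know
whether the size in Proposition~\ref{p:eps-up} can be replaced by the number of critical
formulas.

\end{document}
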